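\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\def\qed{\hfill$\Box$}

\title{\vspace{-0.7cm}How to grow a hedgehog}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and R\"odl showed that the Ramsey number of the $3$-uniform hedgehog is polynomial for two colours, but exponential for four. We give a simpler proof, obtaining the polynomial bound by a direct induction. A second short argument shows that the $2$-colour Ramsey number is in fact linear in the number of vertices.
\end{abstract}

\section{Introduction}

Given a $3$-uniform hypergraph $H$, we write $r_3(H;q)$ for the least $n$ such that, however the triples of an $n$-element set are coloured with $q$ colours, some copy of $H$ is monochromatic. When $q = 2$, we simply write $r_3(H)$.

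How much the number of colours matters is a long-standing question. For the complete hypergraph $K_t^{(3)}$, a construction of Erd\H{o}s and Hajnal (see~\cite{GRS90}) shows that the $4$-colour Ramsey number is double exponential in $t$, whereas the classical estimates~\cite{EHR65, ER52} only place the $2$-colour Ramsey number between $2^{\Omega(t^2)}$ and $2^{2^{O(t)}}$. Conlon, Fox and R\"odl~\cite{CFR17} found the first family for which two and four colours provably behave very differently. Far larger gaps have since been found in higher uniformities by Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY23}.

The hedgehog $H_t$ consists of a body of $t$ vertices and, for each pair in the body, one edge joining that pair to a new vertex, called its spike. Different pairs have different spikes, so $H_t$ has $\binom{t+1}{2}$ vertices. In particular, $H_1$ is a single vertex, which we regard as a hedgehog of every colour. Our main purpose is to give a simpler proof of the theorem of Conlon, Fox and R\"odl. They stated it with $4t^3$ in part (i) and with an unspecified constant in the exponent in part (ii).

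\begin{theorem} \label{thm:main}
For every integer $t \geq 2$,
\begin{itemize}
\item[(i)]
$r_3(H_t) \leq 2t^3$,
\item[(ii)]
$r_3(H_t;4) \geq 2^{t/5}$.
\end{itemize}
\end{theorem}

Most of the work lies in part (i). The original proof forms an auxiliary coloured graph from the pairs lying in few triples of some colour, shows by double counting that no vertex has large degree in both colours, sorts the vertices accordingly and then applies Brooks' theorem to find the body. The same double count underlies the later work of Fox and Li~\cite{FL20} and of Allen, Boyadzhiyska and Pavez-Sign\'e~\cite{ABP26}. We need none of these steps. Instead, we observe that if a red hedgehog cannot be enlarged, then one of its body vertices can be used to enlarge a blue one.

The closest precedent we know for this is an induction of Salia, Tompkins, Wang and Zamora~\cite[Section~2.1]{STWZ19} for Berge cliques, where spikes need not be distinct. There, too, a failure to extend in one colour allows an extension in the other. The device of setting a vertex aside together with its future spikes was used by Fox and Li~\cite[Section~2.1]{FL20} for a special class of colourings. For part (ii), we claim no novelty: we keep the short construction from~\cite{CFR17} and supply the calculation.

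Conlon, Fox and R\"odl also raised the possibility that $r_3(H_t) = O(t^2)$. The best previous bound of which we are aware is $O(t^2 \log t)$, proved in~\cite{FL20} by a delicate peeling procedure. By choosing the future spikes more carefully than in Theorem~\ref{thm:main}, we remove the logarithm, and the proof still takes only about a page.

\begin{theorem} \label{thm:quad}
For every integer $t \geq 2$, $r_3(H_t) \leq 30t^2$. In particular, $r_3(H_t) = \Theta(t^2)$.
\end{theorem}

Section~\ref{sec:two} contains the whole proof of Theorem~\ref{thm:main}, while Theorem~\ref{thm:quad} is proved in Section~\ref{sec:quad}. We close with an off-diagonal bound and an open problem. All logarithms are to base $2$.

\section{Two colours versus four} \label{sec:two}

We start with the upper bound, growing a blue hedgehog at a cost of $2t^2$ vertices for each vertex of its body.

\vspace{3mm}
{\bf Proof of Theorem~\ref{thm:main}(i):}
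Fix a red/blue-colouring of triples with no red $H_t$. We show by induction on $s$ that, for $1 \leq s \leq t$, every set $U$ of at least $2st^2$ vertices contains a blue $H_s$. The case $s = t$ is the required bound. The case $s = 1$ is trivial, so assume that $s \geq 2$.

Let $H$ be a largest red hedgehog in $U$. Its body has fewer than $t$ vertices, so the set $W = U \setminus V(H)$ has order at least $|U| - t^2 \geq t^2$. For every $v \in W$, there is a vertex $x$ in the body of $H$ such that
\[xvw \mbox{ is red for fewer than $t$ vertices } w \in W,\]
since otherwise we could greedily choose distinct red spikes in $W$ for all the pairs $xv$ and add $v$ to the body. By the pigeonhole principle, the same $x$ works for $t$ distinct vertices $v_1, \dots, v_t \in W$.

For each $i$, delete from $W$ the vertex $v_i$ and every $w$ for which $xv_iw$ is red. This removes at most $t^2$ vertices, leaving at least $|U| - 2t^2 \geq 2(s-1)t^2$. By induction, the remaining vertices contain a blue $H_{s-1}$, with body $u_1, \dots, u_{s-1}$, say. As $u_i$ was not deleted, the triple $xv_iu_i$ is blue. Adding $x$ to the body, with $v_i$ as the spike of $xu_i$ for $1 \leq i \leq s-1$, gives a blue $H_s$.
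\qed

\vspace{3mm}
For the lower bound, we follow~\cite{CFR17} and derive the colouring of triples from a random colouring of pairs.

\vspace{3mm}
{\bf Proof of Theorem~\ref{thm:main}(ii):}
Since $H_t$ has at least three vertices, we may assume that $t \geq 5$. Let $n = \lfloor 2^{t/5} \rfloor$ and give each pair from an $n$-element set one of four colours, uniformly and independently. As $(3/4)^5 < 1/4$, the probability that some set of $t$ vertices misses some colour is at most
\[4 \binom{n}{t} \left(\frac{3}{4}\right)^{\binom{t}{2}} \leq 4 \cdot \frac{2^{t^2/5}}{t!} \cdot 2^{-t(t-1)/5} = \frac{4 \cdot 2^{t/5}}{t!} < 1.\]
Fix a colouring for which this does not happen and give each triple a colour that appears on none of its three pairs. For each colour, any $t$ vertices include a pair of that colour, and this pair lies in no triple of that colour. Hence, no $t$ vertices form the body of a monochromatic hedgehog, so $r_3(H_t;4) \geq n + 1 > 2^{t/5}$.
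\qed

\section{Domination and a quadratic bound} \label{sec:quad}

For Theorem~\ref{thm:quad}, we can afford only $O(t)$ vertices for each vertex of the body. The saving comes from a lemma about graphs. A theorem of Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS89} implies that, in any $2$-colouring of the edges of $K_n$, one of the colours has a dominating set of order at most $\log n + 1$. We show that dominating every vertex $t$ times requires only $O(t + \log n)$ vertices. The proof uses the weight-halving method of Littlestone and Warmuth~\cite{LW94}, much as Freund and Schapire~\cite{FS99} use it to prove the minimax theorem.

\begin{lemma} \label{lem:dom}
Let $n$ and $t$ be positive integers. For any red/blue-colouring of the edges of $K_n$, there is a colour and a set $W$ of at most $5(t + \log n) - 1$ vertices such that every vertex outside $W$ sends at least $t$ edges of that colour to $W$.
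\end{lemma}

{\bf Proof:}
We build $W$ one vertex at a time, starting from the empty set. For $x \notin W$, let $r(x)$ and $b(x)$ count the red and blue edges from $x$ to $W$, and put
\[R = \sum_{x \notin W} 2^{-r(x)}, \qquad B = \sum_{y \notin W} 2^{-b(y)}.\]
Initially $RB = n^2$, and neither sum increases as $W$ grows.

We claim that, as long as some vertex lies outside $W$, we can add a vertex to $W$ so that $RB$ falls to at most $3/4$ of its value. Choose $x, y \notin W$ independently, with probabilities $2^{-r(x)}/R$ and $2^{-b(y)}/B$, respectively. One of the events `$x = y$ or $xy$ is red' and `$x = y$ or $xy$ is blue' has probability at least $1/2$. By symmetry, we may assume it is the first. Then, for some fixed $y$, the terms coming from $y$ and its red neighbours make up at least half of $R$. Adding $y$ to $W$ removes or halves each of these terms, which proves the claim.

We add vertices in this way for as long as there is a vertex $x \notin W$ with $r(x) < t$ and a vertex $y \notin W$, possibly the same one, with $b(y) < t$. When we stop, one of the two colours has the required property. Just before any addition, we have
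\[4^{1-t} \leq RB \leq n^2 (3/4)^{|W|} \leq 4^{\log n - |W|/5},\]
so $|W| \leq 5(t + \log n) - 5$. The final set therefore has order at most $5(t + \log n) - 4$.
\qed

\vspace{3mm}
Theorem~\ref{thm:quad} now follows as in the usual proof of Ramsey's theorem for graphs.

\vspace{3mm}
{\bf Proof of Theorem~\ref{thm:quad}:}
We will show that $r_3(H_t) \leq n$ whenever
\begin{equation} \label{eq:n}
n \geq 10t(t + \log n).
\end{equation}
For $t \geq 5$, we have $30t^2 \leq 4^t$, so \eqref{eq:n} holds with $n = 30t^2$. Smaller values of $t$ are covered by Theorem~\ref{thm:main}(i).

Consider a red/blue-colouring of the triples of a set $U_0$ of order $n$. For $i = 1, \dots, 2t-1$ in turn, pick any $v_i \in U_{i-1}$ and give each pair $uw$ in $U_{i-1} \setminus \{v_i\}$ the colour of the triple $v_iuw$. Lemma~\ref{lem:dom}, applied to this colouring of pairs, yields a colour $c_i$ and a set $W_i$. Let $U_i = U_{i-1} \setminus (W_i \cup \{v_i\})$. Each step removes at most $5(t + \log n)$ vertices, so \eqref{eq:n} ensures that we never run out.

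Some $t$ of the colours $c_i$ are the same, say red, and we take the corresponding vertices $v_i$ as the body. If $v_i$ and $v_j$ are two of them with $i < j$, then $v_j \in U_i$, so $v_iv_jw$ is red for at least $t$ vertices $w \in W_i$. We choose one of these as the spike of $v_iv_j$. The sets $W_i$ are disjoint from each other and from the body, and each has to supply at most $t-1$ spikes. We may therefore make all the choices distinct, obtaining a red $H_t$.
\qed

\section{Concluding remarks}

Both of our upper bound arguments give a little more than we have stated.

\subsection{Hedgehogs of different sizes}

Let $r_3(H_t, H_s)$ be the least $n$ such that every red/blue-colouring of the triples of an $n$-element set contains a red $H_t$ or a blue $H_s$. Salia, Tompkins, Wang and Zamora~\cite{STWZ19} showed that $r_3(H_t, H_s) \leq 2st(s+t)$ for $s, t \geq 2$. In our proof of Theorem~\ref{thm:main}(i), the hedgehog $H$ has at most $\binom{t}{2}$ vertices and only $s-1$ vertices $v_i$ are needed. Moreover, since the body of $H$ has at most $t-1$ vertices, the greedy step lets us assume that $xv_iw$ is red for at most $t-2$ vertices $w \in W$. Therefore,
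\[r_3(H_t, H_s) \leq r_3(H_t, H_{s-1}) + \binom{t}{2} + (s-1)(t-1).\]
Starting from $r_3(H_t, H_1) = 1$, this gives
\[r_3(H_t, H_s) \leq \frac{1}{2}(s-1)(t-1)(s+t) + 1,\]
which is exact when $s = 2$ or $t = 2$.

\subsection{The leading constant}

Condition~\eqref{eq:n} shows that $r_3(H_t) \leq (10 + o(1))t^2$, while counting the vertices of $H_t$ shows that $r_3(H_t) \geq t^2/2$. We have not tried to optimise the upper bound, but it would be interesting to know where the truth lies.

\begin{problem}
Does $r_3(H_t)/t^2$ tend to a limit and, if so, what is its value?
\end{problem}

\end{document}
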